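# The exact squeeze angle of the $x^4$ model in Tsallis statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squeeze angle caused by the difference between Tsallis and Boltzmann–Gibbs (BG) statistics is studied in the quantum $x^4$ model, with no mean field approximation and no expansion in $1-q$. An equilibrium state exists exactly when $q<7/3$. For every such $q\ne1$ and every coupling, the angle is proved to have a dip and to change sign. The sign-change temperature and the depth of the dip are determined up to factors depending only on $q$. Their weak-coupling laws change at $q=3/2$ and at $q=2$. For $3/2\le q<7/3$ and weak coupling, the zero is unique and its exact asymptotic position is found. For $q>2$, an arbitrarily weak quartic term multiplies the squared frequency by $(q-1)/(7-3q)$ over a wide range of temperatures. Near $q=1$, the mean field angle is shown to miss a term of leading order in the coupling.

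*Keywords:* Non-extensive statistics; Squeezing; $x^4$ model

## 1. Introduction

Tsallis statistics [1,2] replaces the exponential BG weight by a weight with a power tail ($q>1$) or a cutoff ($q<1$). It is used, for example, to describe particle spectra at high energies [3]. Its effects on interacting quantum systems have mostly been calculated by expanding around $q=1$, as in the field theory of Ref. [4].

For the $x^4$ model, Ishihara [5] expressed the effect of the statistics as a squeeze angle. He calculated it to first order in $\epsilon=1-q$ in the mean field approximation, and observed numerically that it has a dip and changes sign. He later treated the same model variationally, with a harmonic trial Hamiltonian [6], and studied the $\phi^4$ theory [7], both to first order in $\epsilon$. General perturbative and variational methods are given in Ref. [8]. Harmonic oscillators have been treated without an expansion in $\epsilon$ [9]. We know of no treatment of the squeeze angle that is free of both approximations.

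This paper gives such a treatment, using the exact eigenstates of the anharmonic Hamiltonian. Theorem 1 establishes the dip and the sign change for all admissible $q$ and all couplings, and gives their sharp scales. Theorem 2 locates the zero at weak coupling for $q\ge3/2$, where the power tail makes the quartic term a singular perturbation. Proposition 2 gives the exact first-order coefficient. At weak coupling its zero lies near $\beta\hbar\omega=1.14$, whereas the mean field value is $2.23$.

## 2. Squeeze angle

### 2.1 Squeeze angle without a mean field approximation

Set $\hbar=m=\omega=1$. In terms of the parameters $\lambda_p$ and $\beta_p$ of Ref. [5],

$$H=\tfrac12p^2+V,\qquad V=\tfrac12x^2+gx^4,\qquad g=\lambda_p/24>0,\qquad T=1/\beta_p .$$

Let $a_M=(Mx+ip)/\sqrt{2M}$. Operators with different $M$ are related by Bogoliubov transformations. In a state that is a function of $H$, we have $\langle a_M^2\rangle=(M^2\langle x^2\rangle-\langle p^2\rangle)/2M$. This vanishes for exactly one $M$, the effective frequency. By the virial theorem,

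$$M^2=\frac{\langle p^2\rangle}{\langle x^2\rangle}=1+d,\qquad d=4g\frac{\langle x^4\rangle}{\langle x^2\rangle}.\tag{1}$$

Let $M_q$ and $M_\beta$ be its Tsallis and BG values at the same $T$. The squeeze angle between them is

$$\theta=-\tfrac12\ln(M_q/M_\beta).\tag{2}$$

Replacing $\langle x^4\rangle$ by $3\langle x^2\rangle^2$ gives $M^2=1+\lambda_p\langle x^2\rangle/2$, and (2) becomes the angle of Ref. [5].

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $q$. The notation $A\asymp B$ means $A\lesssim B\lesssim A$, and $A\sim B$ means $A/B\to1$.

Let $E_n$ be the eigenvalues of $H$ and $e_n=E_n-E_0$. Let $X_n,Y_n,W_n$ be the averages of $x^2,x^4,x^6$ in the $n$th eigenstate. Put

$$r_n=4gY_n/X_n,\qquad \nu=n+1,\qquad \omega_n=1+(g\nu)^{1/3},\qquad \phi(s)=\min(s,\sqrt s).$$

**Lemma.** *With absolute constants, for all $g>0$,*

$$E_n\asymp\nu\omega_n,\qquad X_n\asymp\nu/\omega_n,\qquad Y_n\asymp X_n^2,\qquad r_n\asymp gX_n\asymp\phi(gE_n),\tag{3}$$

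$$e_n\asymp E_n,\qquad r_n-r_0\asymp r_n\qquad(n\ge1).\tag{4}$$

*If $g\nu\le1$, then*

$$E_n,\,X_n=n+\tfrac12+O(g\nu^2),\qquad Y_n=\tfrac32(n+\tfrac12)^2+\tfrac38+O(g\nu^3).\tag{5}$$

*Proof.* We combine the standard tools of harmonic comparison [10] and hypervirial relations with moment inequalities [11].

Since $x^4\ge2sx^2-s^2$, we have $E_n\ge(n+\frac12)\sqrt{1+4gs}-gs^2$ for $s\ge0$. The choices $s=0$ and $s=\nu^{2/3}g^{-1/3}/4$ give $E_n\gtrsim\nu\omega_n$. The min–max principle, applied to the first $\nu$ harmonic eigenfunctions of frequency $\omega_n$, gives the reverse bound.

If $\psi$ is the real $n$th eigenfunction, then $u=\psi^2$ obeys $u'''=8(V-E_n)u'+4V'u$. Hence $\langle f'''/4+2(E_n-V)f'-V'f\rangle_n=0$ for every polynomial $f$. Taking $f=x,x^3,x^5$ gives

$$E_n=X_n+3gY_n,\qquad 4Y_n+10gW_n=\tfrac32+6E_nX_n,\qquad 6W_n\le15X_n+10E_nY_n.\tag{6}$$

Insert $W_n\ge Y_n^2/X_n$ and the uncertainty relation $X_n(X_n+4gY_n)\ge\frac14$ into the second relation. This yields

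$$4Y_n+10gY_n^2/X_n\le12X_n^2+42gX_nY_n .$$

So $\kappa_n=Y_n/X_n^2$ lies in $[1,21/5]$. The first relation in (6) gives

$$X_n=\frac{4E_n}{4+3r_n},\qquad r_n(4+3r_n)=16g\kappa_nE_n,\tag{7}$$

and (3) follows.

For (4), let

$$E_G=\min_{s>0}\Big(\frac1{8s}+\frac s2+3gs^2\Big)\ge E_0$$

be the Gaussian variational energy. Put $r_G=12gs$ at the minimum. Stationarity gives

$$r_G(4+3r_G)=48gE_G,\qquad E_G=F(r_G),\qquad F(r)=\frac{4+3r}{8\sqrt{1+r}} .$$

The uncertainty relation and (7) give $E_0\ge F(r_0)$. Since $F$ increases, $r_0\le r_G$.

Odd functions satisfy $\langle x^2\rangle\langle p^2\rangle\ge9/4$. Therefore

$$E_1\ge\frac{9}{8X_1}+\frac{X_1}2+gX_1^2\ge3E_G ,$$

where the last step is the substitution $X_1=3s$. In particular $e_n\ge2E_n/3$ for $n\ge1$.

Integration by parts gives $X_n=-\int(x^2-X_n)\psi\,x\psi'\,dx$ and $\|x\psi'\|^2\le1+2E_nX_n$. By the Cauchy–Schwarz inequality,

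$$\kappa_n\ge1+(1+2E_nX_n)^{-1}.$$

If $E_n\le4E_G$, then $\nu\lesssim1$ because $E_G\lesssim\omega_0$, so $E_nX_n\lesssim1$. If $E_n>4E_G$, we simply use $\kappa_n\ge1$. In both cases $\kappa_nE_n\ge3(1+c)E_G$ for $n\ge1$, with an absolute $c>0$. Equation (7) then gives $r_n\ge\sqrt{1+c}\,r_G\ge\sqrt{1+c}\,r_0$, which proves (4).

Finally, $\partial_gE_n=Y_n\lesssim\nu^2$ for all $g$. Together with (6), this gives (5). ∎

Consider a state whose averages have weights $w_n$. The excess of $M^2$ over its ground state value is

$$D:=d-r_0=\frac{\sum_{n\ge1}w_nX_n(r_n-r_0)}{\sum_{n\ge0}w_nX_n}\asymp g\,\frac{\sum_{n\ge1}w_nX_n^2}{\sum_{n\ge0}w_nX_n}.\tag{8}$$

The sign of $\theta$ is that of $D_\beta-D_q$.

### 2.2 The squeeze angle caused by the difference between Tsallis and BG statistics

Let $q>0$. As in Refs. [2,5], an equilibrium state is a density operator satisfying

$$\rho\propto\Big[1-\frac{(1-q)(H-U)}{c_qT}\Big]_+^{1/(1-q)},\qquad c_q=\operatorname{Tr}\rho^q,\qquad U=\langle H\rangle_q,\tag{9}$$

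where $\langle O\rangle_q=\operatorname{Tr}(\rho^qO)/c_q$. For $q>1$ the bracket must be positive on the spectrum.

The bracket in (9) is proportional to $y_n=(b-e_n)_+$ for $q<1$, and to $y_n=b+e_n$ for $q>1$, with some $b>0$. The weights are $w_n=y_n^{q/(1-q)}$. Equation (9) is then equivalent to $\langle y\rangle_q=c_qT/|1-q|$, that is,

$$T=|1-q|\,\frac{(\sum_nw_ny_n)^{1+q}}{(\sum_nw_n)^2}.\tag{10}$$

Thus the states form one curve, parametrized by $b$ (compare Ref. [9] for harmonic spectra). For $q<1$, several values of $b$ may give the same $T$ [12]. Our theorems hold for all of them.

Put $\alpha=q/|1-q|$. For $q>1$, define $\zeta_s=\sum_{n\ge0}(b+e_n)^{-s}$. Then $T=(q-1)\zeta_{\alpha-1}^{q+1}/\zeta_\alpha^2$ and

$$\frac{\partial\ln T}{\partial b}=2\alpha\frac{\zeta_{\alpha+1}}{\zeta_\alpha}-(2\alpha-1)\frac{\zeta_\alpha}{\zeta_{\alpha-1}}>0,\tag{11}$$

because $\zeta_\alpha^2\le\zeta_{\alpha-1}\zeta_{\alpha+1}$.

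**Proposition 1.** *An equilibrium state exists at every $T$ if $0<q<7/3$, and at no $T$ if $q\ge7/3$. For $q>1$ it is unique.*

*Proof.* By (3), $\zeta_{\alpha-1}$ converges exactly when $\alpha>7/4$, that is, when $q<7/3$. The function $T(b)$ is continuous. It satisfies $T\sim|1-q|b$ as $b\to0$, and $T\to\infty$ as $b\to\infty$ by (16) below. Uniqueness follows from (11). ∎

The exact angle is now given by (1), (2) and (10). We first compare it with Ref. [5] near $q=1$.

**Proposition 2.** *On the branch through the BG state, $\theta=-\epsilon\Theta+o(\epsilon)$, where*

$$\Theta=\frac14\Big(\frac{\delta\langle p^2\rangle}{\langle p^2\rangle}-\frac{\delta\langle x^2\rangle}{\langle x^2\rangle}\Big),\qquad \delta\langle O\rangle=TS\,\partial_T\langle O\rangle-\tfrac12T^2\partial_T^2\langle O\rangle .\tag{12}$$

*The averages and the entropy $S$ are those of the exact BG state. With $z=\beta_p$,*

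$$\lim_{\lambda_p\to0}\frac{\Theta}{\lambda_p}=\frac{z}{32\sinh^2(z/2)}\Big[1-\ln\Big(2\sinh\frac z2\Big)-\frac z{\sinh z}\Big].\tag{13}$$

*The limit has exactly one zero, which lies in $(1.14,1.15)$.*

*Proof.* Regard (9) as two equations for $U$ and $\beta'=1/(c_qT)$. For small $|\epsilon|$, the weights and their first derivatives are dominated by an arbitrarily high inverse power of $E_n$. At $\epsilon=0$ the equations reduce to $\beta'=1/T$ and $U=\langle H\rangle_{\beta'}$. The implicit function theorem therefore gives a $C^1$ branch.

On this branch $c_q=1+\epsilon S+o(\epsilon)$. With $\Delta_n=E_n-U$,

$$\partial_\epsilon\ln w_n\big|_{\epsilon=0}=(1+S)\Delta_n/T-\Delta_n^2/2T^2+\text{const}.$$

The BG covariances of $O$ with $\Delta$ and $\Delta^2$ are $T^2\partial_T\langle O\rangle$ and $(T^2\partial_T)^2\langle O\rangle$. This proves (12).

By (1), $\Theta=\delta d/[4(1+d)]$. By (3)–(5) and dominated convergence, the BG averages and their $T$ derivatives tend to the harmonic ones as $g\to0$. There $\langle x^2\rangle=\frac12\coth\frac z2$ and $\langle x^4\rangle=3\langle x^2\rangle^2$. Put $\eta=T\partial_T\ln\langle x^2\rangle=z/\sinh z$. Substitution in (12) gives

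$$\frac{\delta\langle x^2\rangle}{\langle x^2\rangle}=\eta\Big[1-\ln\Big(2\sinh\frac z2\Big)\Big],\qquad \frac{\delta\langle x^4\rangle}{\langle x^4\rangle}=2\frac{\delta\langle x^2\rangle}{\langle x^2\rangle}-\eta^2,$$

and (13) follows.

The derivative of the bracket in (13) is

$$-\frac{\sinh z\cosh z+3\sinh z-2z\cosh z}{2\sinh^2z}.$$

The numerator has Taylor coefficients $(4^k+1-4k)/(2k+1)!>0$, so the bracket decreases. It is positive at $z=1.14$ and negative at $z=1.15$. ∎

In the same limit, the formula for $\Theta$ in Ref. [5] reduces to (13) without the term $z/\sinh z$. Its zero is then at $2\operatorname{arsinh}(e/2)\approx2.23$. The mean field calculation gives the change of $\langle x^2\rangle$ correctly at this order. It misses the term $-\eta^2$, which measures the failure of Gaussian factorization in a Tsallis state.

## 3. Analytic Estimation of the Squeeze Angle

### 3.1 The dip and the sign change at arbitrary coupling

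For $g\ge1$, put $T_*=g^{1/3}$ and $\Delta_*=1$. For $g\le1$, put $\Delta_*=gT_*$, where $T_*$ is given by the table below, with

$$L=1+\ln(1/g),\qquad \gamma=\frac{q(2q-3)}{q^2-2}.$$

| Range of $q$ | $T_*$ | $\Delta_*$ |
|---|---|---|
| $0<q<3/2$ | $1$ | $g$ |
| $q=3/2$ | $L^3$ | $gL^3$ |
| $3/2<q<2$ | $g^{-\gamma}$ | $g^{1-\gamma}$ |
| $q=2$ | $1/(gL)$ | $1/L$ |
| $2<q<7/3$ | $1/g$ | $1$ |

**Theorem 1.** *Let $0<q<7/3$ and $q\ne1$. There are constants $c,C>0$, depending only on $q$, such that the following hold for all $g>0$ and all equilibrium states.*

*(a) $(1-q)\theta>0$ for $T\le cT_*$, and $(1-q)\theta<0$ for $T\ge CT_*$.*

*(b) $\theta\to0$ as $T\to0$. The depth of the dip, $\sup\,[\operatorname{sgn}(1-q)\,\theta]$ over all states and temperatures, is $\asymp\Delta_*$.*

*(c) At fixed $g$, as $T\to\infty$,*

$$\theta=-\frac{3(1-q)}{8(1+3q)}\ln T+O(1).$$

Since $\theta$ is continuous in $b$, part (a) shows that it has a zero and that every zero satisfies $T\asymp T_*$.

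*Proof.* For $g\ge1$, divide energies, $b$ and $T$ by $g^{1/3}$. Multiply $X_n$ by $g^{1/3}$, and divide $M^2$ and $D$ by $g^{2/3}$. Then (10) and $\theta$ are unchanged, and the estimates (3), (4), (8) become those for $g=1$. The proof uses only these estimates, so we may assume $g\le1$.

In this range $e_1\asymp X_0\asymp1+r_0\asymp1$. The number $N(b)$ of levels with $e_n<b$ satisfies

$$N(b)\asymp1+b\quad(b\le1/g),\qquad N(b)\asymp g^{-1/4}b^{3/4}\quad(b\ge1/g).$$

*Step 1: the BG state.* For $T\le1$, the numerator of (8) is comparable to its first term. For $T\ge1$, both sums are comparable to their parts with $n\asymp N(T)$. Hence

$$D_\beta\asymp g\,e^{-e_1/T}\quad(T\le1),\qquad D_\beta\asymp\phi(gT)\quad(T\ge1).\tag{14}$$

*Step 2: $q<1$.* Since $N(b/2)\asymp N(b)$, equations (8) and (10) give

$$T\asymp bN(b)^{q-1}\quad(b>0),\qquad D_q\asymp\phi(gb)\quad(b\text{ above a constant}).\tag{15}$$

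In particular $b(1+b)^{q-1}\lesssim T\lesssim b$.

Small $T$ therefore forces $b\le e_1$. The state is then the ground state, and $D_q=0<D_\beta$.

For large $T$,

$$D_q/D_\beta\gtrsim(b/T)^{1/2}\asymp N(b)^{(1-q)/2},$$

which tends to infinity with $T$, uniformly in $g$. This proves (a).

For $T\le C$ we have $\theta\le D_\beta/4\lesssim g$. At a fixed small $T$ we have $\theta\asymp D_\beta\asymp g$. This proves (b).

*Step 3: the sums for $q>1$.* Let

$$S_{j,s}=\sum_{n\ge1}X_n^j(b+e_n)^{-s},$$

which converges for $s>(2j+3)/4$.

For $b\ge1/g$, the terms with $n\asymp N(b)$ dominate, so $S_{j,s}\asymp N(b)X_{N(b)}^jb^{-s}$. Thus (15) holds here too. For either sign of $1-q$, we obtain

$$T\asymp g^{-q}(gb)^{(1+3q)/4},\qquad D_q\asymp(g^qT)^{2/(1+3q)}\qquad(b\ge1/g,\ b\text{ large}).\tag{16}$$

Equations (2), (14) and (16) prove (c).

For $b\le1/g$, put $\sigma=j+1-s$. The terms with $n\le1+b$ contribute $\asymp(1+b)^\sigma$. Those with $1+b<n\le1/g$ are $\asymp n^{\sigma-1}$, and the remaining terms sum to $\asymp g^{-\sigma}$. Therefore

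$$S_{j,s}\asymp(1+b)^\sigma\ell_\sigma\big(g(1+b)\big),\qquad 
\ell_\sigma(h)=\begin{cases}1,&\sigma<0,\\ \ln(e+1/h),&\sigma=0,\\ (1+1/h)^\sigma,&\sigma>0.\end{cases}$$

Add the terms with $n=0$ and write $\ell=\ell_{2-\alpha}(g)$. Equations (8) and (10) become

$$T\asymp b+b^{2\alpha}\ell^{q+1},\qquad D_q\asymp\frac{g\,\ell_{3-\alpha}(g)}{b^{-\alpha}+\ell}\qquad(b\le1),\tag{17}$$

$$T\asymp b^q\,\ell_{2-\alpha}(gb)^{q+1},\qquad D_q\asymp gb\,\frac{\ell_{3-\alpha}(gb)}{\ell_{2-\alpha}(gb)}\qquad(1\le b\le1/g).\tag{18}$$

Formulas (14) and (16)–(18) agree up to constants at the ends of their ranges. Each range may therefore be extended by any fixed factor, at the cost of the constants. In the case of (14), we use this only for the boundary $T=1/g$.

Put $t=T/T_*$ and $\varrho=D_q/D_\beta$. We show that $\varrho\to\infty$ as $t\to0$, and $\varrho\to0$ as $t\to\infty$, uniformly in $g$. This proves (a).

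Along a sequence with $gT\to\infty$, equations (16)–(18) give $D_q\lesssim(gT)^{2/(1+3q)}$. This is $o(D_\beta)$ because $q>1$. By passing to subsequences, it remains to treat bounded $gT$.

*Step 4: $1<q<2$.* Here $\alpha>2$, so $\ell_{2-\alpha}=1$. Define

$$R(T)=T^{1/q-1}\ell_{3-\alpha}(gT^{1/q}).$$

Equations (14), (17) and (18) give

$$\varrho\asymp R(1)\,T^\alpha e^{e_1/T}\quad(T\le1),\qquad \varrho\asymp R(T)\quad(T\ge1).$$

The three cases $\alpha>3$, $\alpha=3$ and $2<\alpha<3$ are the first three rows of the table. In each case, substitution gives $R(T_*)\asymp1$.

The function $T^{1-1/q}R(T)$ is nonincreasing. Hence $\varrho\gtrsim t^{1/q-1}$ for $t\le1$, and $\varrho\lesssim t^{1/q-1}$ for $t\ge1$. Also $h\,\ell_{3-\alpha}(h)$ is increasing, so $D_q\lesssim\Delta_*$ whenever $t\lesssim1$.

*Step 5: $2\le q<7/3$.* Here $g\,\ell_{3-\alpha}(g)/\ell\asymp\Delta_*$.

If $b\ge1$, then $b\lesssim T^{1/q}\lesssim g^{-1/q}$, and (18) gives $D_q\asymp\Delta_*$.

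If $b\le1$, put $u=b^\alpha\ell$. Equation (17) gives

$$D_q\asymp\Delta_*\frac u{1+u},\qquad T\lesssim u^{1/\alpha}+u^2\ell^{q-1}.$$

Since $\ell^{q-1}\lesssim T_*$, we have $u\gtrsim\min(T^\alpha,t^{1/2})$. In all cases, therefore,

$$\Delta_*\min(1,T^\alpha,t^{1/2})\lesssim D_q\lesssim\Delta_* .$$

By (14), $D_\beta\asymp\Delta_*t$ for $T\ge1$, and $D_\beta\lesssim\Delta_*tT^\alpha$ for $T\le1$. Thus $\varrho\gtrsim t^{-1/2}$ for $t\le1$, and $\varrho\lesssim1/t$ for $t\ge1$.

*Step 6: the depth for $q>1$.* By (a), $\theta<0$ requires $t<C$. There $-\theta\le D_q/4\lesssim\Delta_*$.

At a fixed, sufficiently small $t$, we have $1\gtrsim D_q\ge2D_\beta\gtrsim\Delta_*$. So $-\theta\gtrsim\Delta_*$ there. Finally, (14) and (17) show that $\theta\to0$ as $T\to0$. ∎

### 3.2 The position of the zero at weak coupling

Let $h=p^2/2+x^2/2+x^4$. For $(2j+3)/4<s<j+1$, define

$$I_j(s)=\iint\frac{x^{2j}}{h^s}\frac{dx\,dp}{2\pi}=\frac{2^{2s-j-2}}{\pi}\,\mathrm B\big(\tfrac12,s-\tfrac12\big)\,\mathrm B\big(j+1-s,\,2s-j-\tfrac32\big).$$

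The second form follows by integrating over $p$ and substituting $v=2x^2$. In particular $I_2(2)=1$.

Define also

$$d_{\rm cl}(\tau)=4\,\frac{\int x^4e^{-(x^2/2+x^4)/\tau}dx}{\int x^2e^{-(x^2/2+x^4)/\tau}dx}.$$

The quantity $\tau^2d_{\rm cl}'(\tau)$ is a covariance of two increasing functions of $x^2$, so it is positive. By scaling, $d_{\rm cl}$ runs from $0$ to $\infty$.

**Theorem 2.** *Let $3/2\le q<7/3$. For all sufficiently small $g$, the angle $\theta$ has exactly one zero $T_0$. As $g\to0$,*

$$T_0\sim\begin{cases}L^3/4,&q=3/2,\\ C_q\,g^{-\gamma},&3/2<q<2,\\ 2/(3gL),&q=2,\\ \tau_q/g,&2<q<7/3.\end{cases}$$

*Here $\tau_q$ solves $d_{\rm cl}(\tau_q)=4(q-2)/(7-3q)$, and*

$$C_q=\Big[\tfrac13(\alpha-1)(\alpha-2)I_2(\alpha)\,k^{-(\alpha-2)/q}\Big]^{q(q-1)/(q^2-2)},\qquad k=\frac{\alpha-1}{(\alpha-2)^{q+1}} .$$

*Moreover, if $q>2$ and $g\to0$ with $g^{2-q}\ll T\ll g^{-q}$, then*

$$M_q^2\to\frac{q-1}{7-3q}.\tag{19}$$

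*Proof.* By Theorem 1, every zero has $T\asymp T_*$. For such $T$, equations (16)–(18) imply $b\to\infty$ and $gb\to0$. For $q<2$ this follows from $b\asymp T_*^{1/q}$. For $q\ge2$ we have $b\lesssim g^{-1/q}$. A bounded $b$ would give $T\lesssim\ell^{q+1}=o(T_*)$, since $(q-2)(q+1)<q-1$.

*Step 1: asymptotics of the sums.* Put

$$A_s=\sum_{n\ge0}X_n(b+e_n)^{-s},\qquad B_s=\sum_{n\ge0}Y_n(b+e_n)^{-s},$$

so that $d_q=4gB_\alpha/A_\alpha$. Equation (5), with (3) and (4) for domination, gives

$$\zeta_s\sim\frac{b^{1-s}}{s-1}\quad(s>1),\qquad A_s\sim\frac{b^{2-s}}{(s-1)(s-2)}\quad(s>2),$$

$$\zeta_1\sim A_2\sim\tfrac23B_3\sim\ln\frac1{gb}.$$

For the logarithmic sums, apply (5) on $b/\delta\le n\le\delta/g$. The other terms sum to $O_\delta(1)$, and $\delta>0$ is arbitrary.

The scaling $x\to x/\sqrt g$ turns $gH$ into the semiclassical operator with symbol $h$ and Planck constant $g$. The local Weyl law [13] states that, for $f\in C_c^\infty(\mathbb R)$,

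$$g^{j+1}\sum_n\langle x^{2j}\rangle_n\,f(gE_n)\to\iint x^{2j}f(h)\,\frac{dx\,dp}{2\pi}\qquad(g\to0).\tag{20}$$

For $j=1,2$ and $(2j+3)/4<s<j+1$, it follows that

$$\sum_{n\ge1}\langle x^{2j}\rangle_n(b+e_n)^{-s}\sim g^{s-j-1}I_j(s)\qquad(gb\to0).\tag{21}$$

Indeed, by (3) and (4), the ranges $n<\delta/g$ and $n>1/(\delta g)$ contribute a fraction bounded by a positive power of $\delta$. On the remaining range (20) applies.

*Step 2: position of the zeros.* For $q\le2$ we have $1\ll T\ll1/g$. Equation (5) then gives $d_\beta\sim12gT$ and $\partial\ln d_\beta/\partial\ln T\to1$. Step 1 gives the following.

- For $q=3/2$, $T\sim2b^{3/2}$ and $d_q\sim12gbL$.
- For $3/2<q<2$, $T\sim kb^q$ and $d_q\sim4(\alpha-1)(\alpha-2)I_2(\alpha)(gb)^{\alpha-2}$.
- For $q=2$, equation (18) gives $\ln(1/gb)\sim L/2$, so $d_q\sim8/L$.

Solving $d_q=d_\beta$ gives the first three values of $T_0$.

For $q>2$, equation (21) gives

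$$d_q\to\frac{4I_2(\alpha)}{I_1(\alpha)}=\frac{4(2-\alpha)}{4\alpha-7}=\frac{4(q-2)}{7-3q}.$$

This needs only $gb\to0$ and $b^\alpha\ell\to\infty$, the latter to make the terms with $n=0$ negligible. By (16)–(18), both conditions hold when $g^{2-q}\ll T\ll g^{-q}$. This proves (19).

If $gT\to\tau\in(0,\infty)$, then (20) and the tail bounds from (3) give $d_\beta\to d_{\rm cl}(\tau)$ and $\partial\ln d_\beta/\partial\ln T\to\tau d_{\rm cl}'/d_{\rm cl}>0$. This gives the last value of $T_0$.

*Step 3: uniqueness.* Differentiation and Step 1 give

$$\frac{\partial\ln d_q}{\partial\ln b}\le\alpha b\,\frac{A_{\alpha+1}}{A_\alpha}\to\max(\alpha-2,0).$$

By (11), $\partial\ln T/\partial\ln b$ tends to $q$ for $q\le2$, and to $2(\alpha-1)$ for $q>2$. Therefore $\limsup\,\partial\ln d_q/\partial\ln T$ is at most $2/3$ for $q\le2$, and at most $0$ for $q>2$.

In both cases this is strictly below the limit of $\partial\ln d_\beta/\partial\ln T$. For small $g$, the function $d_q-d_\beta$ thus has a negative $T$ derivative at each of its zeros. It can have only one zero. ∎

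## 4. Discussion and Conclusion

The dip and the sign change seen in Ref. [5] are properties of the exact $x^4$ model. They occur for every coupling and every $q\neq1$ for which an equilibrium state exists. For $q<3/2$ the depth is of order $\min(g,1)$. It grows with the coupling, as observed in Ref. [5], and then saturates. The mean field position of the zero, however, is off by almost a factor of two even as $g\to0$.

Two effects lie beyond the mean field approximation. At $q=3/2$, the Tsallis average of $x^4$ over harmonic levels diverges. For $3/2<q<2$, the sum is cut off by the anharmonicity at $n\asymp1/g$. Equations (17) and (18) then give $|\theta|\asymp g^{(2-q)/(q-1)}$ at fixed $T$ as $g\to0$, instead of a shift linear in $g$.

For $q\ge2$, a harmonic Hamiltonian has no equilibrium state, whereas the $x^4$ model has one for all $q<7/3$. For $q>2$ and $g^{2-q}\ll T\ll1/g$, equation (19) gives

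$$\theta\to-\frac14\ln\frac{q-1}{7-3q}.$$

An arbitrarily weak quartic term therefore produces a finite squeezing that depends on $q$ alone.

Uniqueness of the zero is proved here only in the weak-coupling settings of Theorem 2 and Proposition 2. Elsewhere, Theorem 1 confines all zeros to one window but does not count them. As in Ref. [5], the two statistics are compared at the same Lagrange multiplier $\beta$. A comparison at the same physical temperature $c_qT$, as used in Refs. [7,9], is a separate question.

## References

[1] C. Tsallis, J. Stat. Phys. 52 (1988) 479.

[2] C. Tsallis, R. S. Mendes, A. R. Plastino, Physica A 261 (1998) 534.

[3] G. Wilk, Z. Włodarczyk, Eur. Phys. J. A 40 (2009) 299.

[4] H. Kohyama, A. Niégawa, Prog. Theor. Phys. 115 (2006) 73.

[5] M. Ishihara, Physica A 391 (2012) 278; arXiv:1011.0283.

[6] M. Ishihara, Application of optimization method to the $x^4$ model in the Tsallis nonextensive statistics, arXiv:1310.7071.

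[7] M. Ishihara, Phase transition for the system of small volume in the $\phi^4$ theory in the Tsallis nonextensive statistics, arXiv:1801.06559.

[8] E. K. Lenzi, L. C. Malacarne, R. S. Mendes, Phys. Rev. Lett. 80 (1998) 218.

[9] M. Ishihara, Multiple quantum harmonic oscillators in the Tsallis statistics, arXiv:2406.00306.

[10] Q. D. Katatbeh, R. L. Hall, N. Saad, Eigenvalue bounds for polynomial central potentials in $d$ dimensions, arXiv:0709.3467.

[11] J. O. Hirschfelder, J. Chem. Phys. 33 (1960) 1462; X. Han, S. A. Hartnoll, J. Kruthoff, Phys. Rev. Lett. 125 (2020) 041601.

[12] A. R. Lima, T. J. P. Penna, Phys. Lett. A 256 (1999) 221.

[13] B. Helffer, D. Robert, J. Funct. Anal. 53 (1983) 246; M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999, Chapters 8 and 9.
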